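# The saddle-point formula for partitions into an arbitrary set of parts

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a saddle-point expansion for the coefficients of ∏(1 − z^m)^{−b_m}, b_m ≥ 0, with no hypothesis of analytic continuation, regular growth or equidistribution. In particular, the saddle-point formula holds for partitions into every set with gcd 1 whose counting function grows faster than (log x)², and this threshold is best possible. For every infinite set with gcd 1 it holds along a set of upper density 1. We also give a necessary and sufficient condition for the asymptotic formula of Debruyne and Tenenbaum, and we remove the arithmetic hypothesis from their full expansion, whose coefficients then become periodic in n.

## 1. Introduction

Throughout, $(b_m)_{m\ge1}$ are non-negative reals with $\sum b_m=\infty$ and $\sum b_me^{-ms}<\infty$ for all $s>0$. Put
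$$F(s)=\prod_{m\ge1}(1-e^{-ms})^{-b_m}=\sum_{n\ge0}p(n)e^{-ns},\qquad \Phi=\log F,\qquad B(x)=\sum_{m\le x}b_m .$$
When $b$ is the indicator of a set $\Lambda$, $p(n)$ counts the partitions of $n$ into parts from $\Lambda$. Let $\rho=\rho_n\to0$ be the solution of $-\Phi'(\rho)=n$. The *saddle-point formula* is the statement
$$p(n)\sim \mathcal M(n):=\frac{e^{n\rho}F(\rho)}{\sqrt{2\pi\Phi''(\rho)}}.\tag{1}$$

We write gcd for $\gcd\{m:b_m>0\}$, and set
$$w(q)=\sum_{q\nmid m}b_m,\qquad w=\inf_{q\ge2}w(q)\in[0,\infty].$$
Since $w(q)\ge B(q-1)\to\infty$, the infimum is attained, and $w>0$ exactly when gcd $=1$.

### 1.1 Previous results

Debruyne and Tenenbaum [DT], in the tradition of Meinardus [Me], consider sets with gcd 1 for which $L(z)=\sum b_mm^{-z}$ continues to $\Re z\ge-\varepsilon$, with a single simple pole $\alpha>0$ and suitable growth. They prove
$$p(n)\sim P(n):=\mathfrak b\,n^{-\mathfrak h}\exp\big(\mathfrak c\,n^{\alpha/(\alpha+1)}\big).\tag{2}$$
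If $L$ continues suitably to $\mathbb C$ and $w=\infty$ (their condition (g)), they expand $p(n)/P(n)$ in the powers $n^{-(j\alpha+h)/(\alpha+1)}$. The strongest extensions I know are these.

* Bridges, Brindle, Bringmann and Franke [BBBF, Theorem 1.4] allow integer weights and several real simple poles, the largest being $\alpha$. They assume that for each prime, at least $L_0>\alpha/2$ elements of the support are not divisible by it. Their relative error contains a term of order $\rho^{L_0-\alpha/2}$.
* Onggarbay and Yeliussizov [OY] prove (1) for real weights, allowing multiple poles, and complex poles bounded away from the line $\Re z=\alpha$. They still need continuation to $\Re z\ge-\varepsilon$, growth bounds, and $w>\alpha/2$.

Other results avoid Dirichlet series but assume regular growth.

* Roth and Szekeres [RS] require $\log B(x)/\log x$ to converge, together with an equidistribution condition.
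* Richmond [R1, R2] weakened these hypotheses. In [R2] the only arithmetic condition is the property $P_k$ of Bateman and Erdős, but conditions on the growth of the set remain. I claim no novelty for (1) for sets with $B(2x)\ll B(x)$.
* Granovsky and Stark [GS] obtain (1) when $m^{2\alpha/3+\varepsilon-1}\ll b_m\ll m^{\alpha-1}$ for all large $m$. See also [PR, Theorem 1.1].

### 1.2 A general expansion

Define
$$H=\log\frac{\Phi''(\rho/2)}{\Phi''(\rho)},\qquad \eta=\frac{H^2}{B(1/\rho)} .$$
For $N>0$ let $\Omega_N\subset\mathbb R/2\pi\mathbb Z$ be the set of points $\omega=2\pi a/q$ with $(a,q)=1$ and $w(q)\le N$. It is finite and contains $0$. Put
$$G_\omega(s)=\frac{F(s+i\omega)}{F(s)}=\prod_{q\nmid m}\Big(\frac{1-e^{-ms}}{1-e^{-m(s+i\omega)}}\Big)^{b_m},\qquad W_n(s)=\sum_{\omega\in\Omega_N}e^{in\omega}G_\omega(s).$$
The function $W_n$ is periodic in $n$, and $W_n=1$ if $N<w$. Its terms are analogues of Sylvester's waves. Finally let
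$$C_j(n)=\sum\frac{(-1)^{j+k}(2j+2k-1)!!}{k!\,\Phi''(\rho)^{j+k}}\,\frac{W_n^{(l)}(\rho)}{l!}\prod_{i=1}^k\frac{\Phi^{(m_i)}(\rho)}{m_i!},\tag{3}$$
summed over $k,l\ge0$ and $m_1,\dots,m_k\ge3$ with $l+\sum(m_i-2)=2j$. Here $(-1)!!=1$, so $C_0(n)=W_n(\rho)$.

**Theorem 1.** *Fix an integer $J\ge1$ and a real $N>0$. For every weight sequence as above, as $n\to\infty$,*
$$p(n)=\mathcal M(n)\Big\{\sum_{0\le j<J}C_j(n)+O\big(\eta^J+e^{-B(\rho^{-1/2})/7}+\rho^N\big)\Big\},\qquad C_j(n)\ll\eta^j .$$

**Theorem 2.** *Suppose that gcd $=1$ and $B(x)\ll x^D$ for some $D$. (The bound is automatic for sets.)*

*(a) If $B(x)/(\log x)^2\to\infty$, then (1) holds, and for sets the relative error is $O\big((\log\rho)^2/B(1/\rho)\big)$. Formula (1) also holds if $B(2x)\ll B(x)$.*

*(b) With no further hypothesis, (1) holds as $n\to\infty$ through a set of upper density 1.*

*Both statements are sharp, even for sets with $w=\infty$:*

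*(c) For every $C>0$ there is such a set with $B(x)\ge C(\log x)^2$ for all large $x$ and $\limsup p(n)/\mathcal M(n)>1$.*

*(d) There is such a set for which $p(n)<\mathcal M(n)/2$ on a set of upper density 1.*

For integer weights with $0<w<\infty$, define
$$\Theta(n)=\sum_{q:\,w(q)=w}\ \sum_{\substack{a\bmod q\\(a,q)=1}}e^{2\pi ian/q}\prod_{q\nmid m}\Big(\frac{m}{1-e^{-2\pi iam/q}}\Big)^{b_m}.$$
This is a finite combination of distinct non-trivial characters with non-zero coefficients. So it is periodic and not constant.

**Corollary 3.** *If $x^\delta\ll B(x)\ll x^D$ for some $\delta,D>0$, then for any $A$ the error in Theorem 1 is $O(n^{-A})$ once $J$ and $N$ are large enough. If moreover the weights are integers and $0<w\le N$, the terms with $\omega\ne0$ contribute $(\Theta(n)+o(1))\rho^w$ to $\sum_{j<J}C_j(n)$.*

The weights in [DT], [BBBF] and [OY] all satisfy $x^\delta\ll B(x)\ll x^D$. Thus (1) needs no continuation of $L$, and the condition $w>\alpha/2$ can be replaced by the necessary condition $w>0$. The error $\rho^{L_0-\alpha/2}$ of [BBBF] is replaced by an explicit term of exact order $\rho^w$, where $w\ge L_0$.

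Corollary 3 applies to every set containing the squares, however irregular. It also applies when $b_m$ is the number of ordered factorizations of $m$, since $1\le b_m\le m^2$. In [OY] this is the example at which the method stops and gives only the asymptotics of $\log p(n)$.

### 1.3 The sharp form of the Debruyne–Tenenbaum theorem

Given $\alpha,\mathfrak a>0$ and real $\ell,\ell'$, put
$$\Phi_0(s)=\frac{\mathfrak a^{\alpha+1}}{\alpha s^\alpha}-\ell\log s+\ell',\qquad r=\mathfrak a\,n^{-1/(\alpha+1)},\qquad E=\{j\alpha+h:j,h\in\mathbb Z_{\ge0}\}.$$
Define $P(n)$ by (2) with
$$\mathfrak b=\frac{e^{\ell'}\mathfrak a^{1/2-\ell}}{\sqrt{2\pi(1+\alpha)}},\qquad \mathfrak c=\mathfrak a\Big(1+\frac1\alpha\Big),\qquad \mathfrak h=\frac{1-\ell+\alpha/2}{\alpha+1}.$$
An *$E$-series* is a function with an asymptotic expansion $\sum_{\lambda\in E}c_\lambda s^\lambda$ as $s\to0^+$ through real values.

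**Theorem 4.** *(a) Formula (2) holds if and only if gcd $=1$ and $\Phi(s)-\Phi_0(s)\to0$ as $s\to0^+$ through real values.*

*(b) Suppose that these conditions hold, that the weights are integers, and that $\Phi-\Phi_0$ is an $E$-series. Then there are periodic functions $\gamma_\lambda$, with $\gamma_0=1$, such that for every $A>0$*
$$p(n)=P(n)\Big\{\sum_{\lambda\in E,\ \lambda<A}\gamma_\lambda(n)\,r^\lambda+O(r^A)\Big\}.$$
*The function $\gamma_\lambda$ is constant for $\lambda<w$. If $w<\infty$, then $\gamma_w-\Theta$ is constant. Hence an expansion with constant coefficients exists if and only if $w=\infty$.*

By [DT, §2], the analytic hypotheses of [DT] imply those of (a) and (b) respectively, with $\ell=L(0)$ and $\ell'=L'(0)$. So Theorem 4 contains their main theorem.

For example, let $\Lambda=\{k,2k,3k,\dots\}\cup\{a\}$ with $k\ge2$ and $(a,k)=1$. Here [DT] obtains only the main term. Theorem 4 gives the full expansion, with $w=1$ and $\Theta(n)=a\big(\frac{k-1}2-\nu\big)$, where $0\le\nu<k$ and $a\nu\equiv n \pmod k$.

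**Method.** The condition $w>\alpha/2$ arises from bounding the integrand on an arc by its supremum. This ignores the fact that secondary peaks are as narrow as the main one. We use instead that every positive power of $|F(\rho+it)|$ is positive definite in $t$. Wiener's classical majorant argument (see [Mo, Chapter 7]) then compares any arc with the central one. The expansion on the central arc is the usual one of Edgeworth type.

Implied constants may depend on the weights and on fixed parameters such as $J$ and $N$.

## 2. Estimates for the integrand

In this section $\rho$ is any sufficiently small positive number. Write
$$\mu=-\Phi'(\rho),\qquad \sigma^2=\Phi''(\rho),\qquad \varphi(t)=\frac{F(\rho+it)}{F(\rho)},\qquad \tau=\frac\rho H,\qquad \varepsilon=\frac1{\sigma\tau}.$$
We have $\Phi(s)=\sum_ka_ke^{-ks}$ with $a_k=k^{-1}\sum_{m\mid k}mb_m\ge0$. Hence
$$-\log|\varphi(t)|=\sum_ka_ke^{-k\rho}(1-\cos kt).\tag{4}$$
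As in [DT, §3], the product for $F$ gives
$$|\varphi(t)|=\prod_m\Big(1+\frac{\sin^2(mt/2)}{\sinh^2(m\rho/2)}\Big)^{-b_m/2}.\tag{5}$$

The function $g(u)=(u/2)^2/\sinh^2(u/2)$ decreases from 1 to 0, with $g(1)>1/2$ and $g'(u)\ll e^{-u/2}$. We have
$$V(\rho):=\rho^2\sigma^2=\sum_mb_m\,g(m\rho)=\int_0^\infty B(u/\rho)\,|g'(u)|\,du.\tag{6}$$
So $V$ is decreasing and $V(\rho)\ge B(1/\rho)/2$. Therefore
$$H=\log\frac{4V(\rho/2)}{V(\rho)}\ge\log4>1,\qquad \tau<\rho,\qquad \varepsilon^2=\frac{H^2}{V(\rho)}\le2\eta.\tag{7}$$

**Lemma 5.** *For $j\ge2$ we have $|\Phi^{(j)}(\rho)|\le e\,(j-2)!\,(2/\tau)^{j-2}\sigma^2$. For $|t|\le\tau/2$ we have $|\varphi(t)|\le e^{-\sigma^2t^2/4}$.*

*Proof.* Let $Y$ take the value $k$ with probability $k^2a_ke^{-k\rho}/\sigma^2$. Then $\mathbb E\,e^{\rho Y/2}=e^H$. Since $H>1$, Jensen's inequality gives $\mathbb E\,e^{\tau Y/2}\le e$. Hence
$$|\Phi^{(j)}(\rho)|/\sigma^2=\mathbb E\,Y^{j-2}\le e\,(j-2)!\,(2/\tau)^{j-2}.$$
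For $|t|\le\tau/2$, (4) and $1-\cos x\ge x^2/2-x^4/24$ give
$$-\log|\varphi(t)|\ge\frac{\sigma^2t^2}2-\frac{\Phi^{(4)}(\rho)t^4}{24}\ge\Big(\frac12-\frac e{12}\Big)\sigma^2t^2\ge\frac{\sigma^2t^2}4.\qquad∎$$

**Lemma 6.** *If $x\rho\le1$ and $x|t|\le1$, then $|\varphi(t)|\le\big(1+\frac{4t^2}{5\rho^2}\big)^{-B(x)/2}$. In particular, $|\varphi(t)|\le e^{-t^2/(4\eta\tau^2)}$ for $|t|\le\rho$.*

*Proof.* Keep the factors $m\le x$ in (5), and use $\sin y\ge0.95y$ and $\sinh y\le1.05y$ on $[0,\frac12]$. For the second claim take $x=1/\rho$, and use $\log(1+4y/5)\ge y/2$ on $[0,1]$ and $B(1/\rho)/\rho^2=1/(\eta\tau^2)$. ∎

**Lemma 7.** *For every $\theta>0$ and every interval $I$ of length at most $h$,*
$$\int_I|\varphi|^\theta\le2\int_{-h}^h|\varphi|^\theta .$$

*Proof.* By (4), $|\varphi(t)|^\theta$ is a positive multiple of $\exp(\theta\sum a_ke^{-k\rho}\cos kt)$. Expanding the exponential gives $|\varphi(t)|^\theta=\sum_{k\in\mathbb Z}c_ke^{ikt}$ with $c_k\ge0$ and $\sum c_k<\infty$. The function $\Delta(t)=\max(0,1-|t|/h)$ satisfies $\widehat\Delta(k):=\int\Delta(t)e^{ikt}dt\ge0$. If $t_0$ is the midpoint of $I$, then
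$$\frac12\int_I|\varphi|^\theta\le\int|\varphi(t_0+t)|^\theta\Delta(t)\,dt=\sum_kc_ke^{ikt_0}\widehat\Delta(k)\le\sum_kc_k\widehat\Delta(k)=\int|\varphi|^\theta\Delta.\qquad∎$$

By Lemmas 5 and 7, $\int_I|\varphi|^{1/4}\ll1/\sigma$ for every interval $I$ of length at most $\tau/2$. On $[j\tau/2,(j+1)\tau/2]\cap[0,\rho]$, Lemma 6 gives $|\varphi|^{1/4}\le e^{-j^2/(64\eta)}$. Since $|\varphi|$ is even,
$$\int_{\tau/2\le|t|\le\rho}|\varphi|^{1/2}\ll\frac1\sigma\sum_{j\ge1}e^{-j^2/(64\eta)}\ll\frac{\min(\eta^{1/2},\eta^J)}\sigma.\tag{8}$$
Add the range $|t|\le\tau/2$ and apply Lemma 7 again. This gives
$$\int_I|\varphi|^{1/2}\ll\frac{1+\sqrt\eta}\sigma\qquad\text{for every interval $I$ of length at most }\rho.\tag{9}$$

Put $B_*=B(\rho^{-1/2})$ and $\mathcal E=\eta^J+e^{-B_*/7}+\rho^N$. Treating $\eta\le1$ and $\eta>1$ separately, we see that
$$(1+\sqrt\eta)\,(e^{-B_*/7}+\rho^N)\ll\mathcal E.\tag{10}$$

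**Lemma 8.** *For each fixed $M\ge0$ there is $\delta_0>0$, independent of $\rho$, such that*
$$\int_{\tau/2\le|t|\le\delta_0}|\varphi(t)|\,(1+|t|/\rho)^M\,dt\ll\mathcal E/\sigma.$$

*Proof.* Choose $\delta_0$ with $B(1/\delta_0)\ge2M+4N+4$. We may take $t>0$. The range $t\le\rho$ is covered by (8).

Put $f(t)=|\varphi(t)|^{1/2}(1+t/\rho)^M$. By (9), any part of $[j\rho,(j+1)\rho]$ contributes $\ll\sigma^{-1}(1+\sqrt\eta)\sup f$, the supremum being taken over that part.

For $\rho\le t\le\sqrt\rho$, use Lemma 6 with $x=\rho^{-1/2}$. For small $\rho$ we have $B_*\ge2M+4$, so on the $j$-th interval
$$f(t)\ll j^M(1+4j^2/5)^{-B_*/4}\ll j^{-2}(9/5)^{-B_*/4}\le j^{-2}e^{-B_*/7}.$$

For $\sqrt\rho\le t\le\delta_0$, use Lemma 6 with $x=1/\delta_0$. It gives $f(t)\ll(t/\rho)^{-2N-2}\le\rho^{N+1}$, and there are $O(1/\rho)$ intervals.

Summing over $j$ and using (10) finishes the proof. ∎

**Lemma 9.** *Let $\omega=2\pi a/q$ with $(a,q)=1$ and $w(q)<\infty$. Then $|G_\omega(s)|\le(|s|/\Re s)^{w(q)}$ for $\Re s>0$. If $w(q)>N$, then $G_\omega(s)\ll\rho^N$ for $|s-\rho|\le\rho/2$.*

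*Proof.* We have
$$|1-e^{-ms}|=\Big|\int_0^mse^{-ys}dy\Big|\le\frac{|s|}{\Re s}\big(1-e^{-m\Re s}\big)\le\frac{|s|}{\Re s}\big|1-e^{-m(s+i\omega)}\big|.$$
This proves the first claim. For the second, choose finitely many $m$ with $q\nmid m$ and total weight exceeding $N$. Each of the corresponding factors is $O(\rho^{b_m})$, because $e^{-im\omega}\ne1$. The product of the other factors has modulus at most $3^{w(q)}$. ∎

**Proposition 10.** *Let $\mathfrak m$ be the set of $t\in\mathbb R/2\pi\mathbb Z$ at distance more than $\tau/2$ from $\Omega_N$. Then $\int_{\mathfrak m}|\varphi|\ll\mathcal E/\sigma$.*

*Proof.* Take $M=2N+2$ and $\delta_0$ as in Lemma 8. Let $U$ be the open $\delta_0$-neighbourhood of the finite set $\Omega_M$.

Let $t_0\notin U$. The $m$ with $\sin(mt_0/2)\ne0$ have total weight greater than $M$. Indeed, this weight is $w(q)$ if $t_0/2\pi$ has denominator $q$, and is infinite if $t_0/2\pi$ is irrational. Finitely many of these $m$ already have weight greater than $M$. So (5) gives $|\varphi(t)|\ll\rho^M$ on a neighbourhood of $t_0$ that does not depend on $\rho$.

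By compactness, $|\varphi|^{1/2}\ll\rho^{N+1}$ uniformly outside $U$. Cover the circle by $O(1/\rho)$ intervals of length $\rho$. By (9) and (10), the complement of $U$ contributes $O(\mathcal E/\sigma)$.

Now let $\omega\in\Omega_M$, and note that $\varphi(\omega+t)=\varphi(t)G_\omega(\rho+it)$. By Lemmas 8 and 9, the range $\tau/2\le|t|\le\delta_0$ contributes $O(\mathcal E/\sigma)$. If $\omega\notin\Omega_N$, the range $|t|\le\tau/2$ contributes $O(\rho^N/\sigma)$, by Lemmas 5 and 9. ∎

## 3. Proof of Theorem 1

Let $\rho=\rho_n$, so that $\mu=n$. Cauchy's formula reads
$$\frac{p(n)}{\mathcal M(n)}=\frac\sigma{\sqrt{2\pi}}\int_{-\pi}^\pi\varphi(t)e^{int}dt.\tag{11}$$
For large $n$ the arcs of radius $\tau/2$ around the points of $\Omega_N$ are disjoint. Translate each of them to $0$, put $t=u/\sigma$, and apply Proposition 10. This gives
$$\frac{p(n)}{\mathcal M(n)}=\frac1{\sqrt{2\pi}}\int_{|u|\le1/(2\varepsilon)}e^{-u^2/2}K(1,u)\,du+O(\mathcal E),\tag{12}$$
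where, for $|zu|<\rho\sigma$,
$$K(z,u)=W_n\Big(\rho+\frac{izu}\sigma\Big)\exp\Big(\sum_{j\ge3}z^{j-2}\,\frac{\Phi^{(j)}(\rho)}{j!}\Big(\frac{iu}\sigma\Big)^j\Big)=\sum_{\nu\ge0}K_\nu(u)z^\nu .$$

Each $K_\nu$ is a polynomial in $u$ with the parity of $\nu$. So for odd $\nu$ it integrates to zero against $e^{-u^2/2}$. Expanding and inserting the Gaussian moments gives
$$\frac1{\sqrt{2\pi}}\int_{\mathbb R}e^{-u^2/2}K_{2j}(u)\,du=C_j(n).$$

Fix a real $u\ne0$ and consider the disc $|z|\le1/(4\varepsilon|u|)$. There $|zu/\sigma|\le\tau/4$, so the factor $W_n$ is $O(1)$ by Lemma 9. By Lemma 5 the sum in the exponential has modulus at most
$$e\,u^2\sum_{j\ge3}\frac{(2\varepsilon|zu|)^{j-2}}{j(j-1)}\le\frac e6u^2\le\Big(\frac12-\frac1{25}\Big)u^2.$$
Cauchy's inequalities give, uniformly in $\nu$ and $u$,
$$e^{-u^2/2}|K_\nu(u)|\ll(4\varepsilon|u|)^\nu e^{-u^2/25}.\tag{13}$$
By (7), it follows that $C_j(n)\ll\varepsilon^{2j}\ll\eta^j$.

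We claim that for all real $u$,
$$\mathbf 1_{|u|\le1/(2\varepsilon)}\,e^{-u^2/2}K(1,u)-e^{-u^2/2}\sum_{\nu<2J}K_\nu(u)\ll(\varepsilon|u|)^{2J}e^{-u^2/25}.\tag{14}$$
If $\varepsilon|u|\le1/8$, sum (13) over $\nu\ge2J$. If $\varepsilon|u|>1/8$, each term on the left satisfies the bound separately: the first is $O(e^{-u^2/4})$ by Lemmas 5 and 9, and the others are covered by (13).

Integrating (14) and using $\varepsilon^{2J}\ll\eta^J$ in (12) proves the theorem. ∎

## 4. Proofs of Theorem 2(a), (b) and Corollary 3

Suppose gcd $=1$. Theorem 1 with $J=1$ and $0<N<w$ gives
$$p(n)/\mathcal M(n)=1+O(\eta)+o(1).\tag{15}$$

**Theorem 2(a).** If $B(x)\ll x^D$, then (6) gives $V(\rho/2)\ll\rho^{-D}$. Since $V(\rho)\to\infty$, (7) yields
$$\eta\ll(\log\rho)^2/B(1/\rho).\tag{16}$$
So (1) holds when $B(x)/(\log x)^2\to\infty$.

To obtain the error term for sets, take $J=N=1$. Then $W_n(\rho)=1+O(\rho)$ and $e^{-B_*/7}\ll\rho\le1/B(1/\rho)$.

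If $B(2x)\ll B(x)$, then $B(ux)\ll(1+u)^{D'}B(x)$ for some $D'$ and all large $x$. So $V(\rho/2)\ll B(1/\rho)$ by (6). Hence $H\ll1$ and $\eta\to0$. ∎

**Theorem 2(b).** We use the device of Pólya peaks. Since $B(y)/y^{D+1}\to0$, there are arbitrarily large $x$ such that
$$B(y)\le2B(x)(y/x)^{D+1}\qquad(y\ge x).$$
Put $Q=B(x)$. For $x\le1/\rho\le Qx$, (6) gives $V(\rho/2)\ll Q^{D+2}$. Hence $\eta\ll(\log Q)^2/Q$, which tends to 0 as $x\to\infty$.

The function $\rho\mu(\rho)=\sum b_m\,m\rho/(e^{m\rho}-1)$ is decreasing. So this range of $\rho$ contains $\rho_n$ for all $n\in[\mu(1/x),Q\mu(1/x)]$. Along a sequence of such $x\to\infty$, the union of these intervals has upper density 1, and (15) gives (1) on it. ∎

**Corollary 3.** By (16), $\eta\ll\rho^{\delta/2}$. Also $e^{-B_*/7}\ll\rho^N$ and $n=\mu(\rho)\ll\rho^{-D-1}$. This gives the first claim.

For integer weights, each $G_\omega$ with $\omega\in\Omega_N$ is a finite product. It is holomorphic at $0$ and vanishes there to order $w(q)$. So, when $0<w\le N$,
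$$W_n(s)=1+\Theta(n)s^w+O(|s|^{w+1}),\tag{17}$$
and all Taylor coefficients of $W_n$ are periodic in $n$. The expression (3) is linear in $W_n$. The proof of (13), applied with $W_n-1$ in place of $W_n$, shows that $W_n-1$ contributes $O(\eta^j\rho^w)$ to $C_j(n)$. This is $o(\rho^w)$ for $j\ge1$. ∎

## 5. Sharpness: proof of Theorem 2(c), (d)

Subscripts now indicate the set of parts. Note that $\mathcal M$ is also defined for finite non-empty sets. We add short blocks of consecutive integers to a sparse set, and use two observations.

**Stability.** Fix $n$ and a non-empty set $\Lambda'$. If $\Lambda$ agrees with $\Lambda'$ on $[1,y]$, then $p_\Lambda(n)/\mathcal M_\Lambda(n)\to p_{\Lambda'}(n)/\mathcal M_{\Lambda'}(n)$ as $y\to\infty$, uniformly in $\Lambda$. Indeed, $p(n)$ is unchanged once $y\ge n$, and $\Phi,\Phi',\Phi''$ converge locally uniformly on $(0,\infty)$.

**One block.** Fix a set $S$ with $B_S(x)\ll(\log x)^2$. For a large integer $L$ put
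$$X=L^2,\qquad T=\{X+1,\dots,X+L\}\setminus S,\qquad s_\lambda=X^{-1}\log(L/\lambda).$$
Fix $\lambda>0$, let $L\to\infty$, and suppose that $\rho=s_\lambda+o(1/X)$. Then $|T|\sim L$, and $e^{-m\rho}\sim\lambda/L$ uniformly for $m\in T$. Therefore
$$\mu_T\sim\lambda X,\qquad\sigma_T^2\sim\lambda X^2,\qquad\varphi_T(u/X)\to\exp\big(\lambda(e^{-iu}-1)\big).\tag{18}$$

**Proof of (c).** Let $S_0$ consist of the integers $\lfloor e^{\sqrt{j/C}}\rfloor$ and $\lfloor e^{\sqrt{j/C}}\rfloor+1$ for $j\ge1$. It has $w=\infty$, and its counting function is asymptotic to $2C(\log x)^2$. Let $S$ be the union of $S_0$ with any fixed finite set. For $\rho$ as above, (6) and dominated convergence give
$$\sigma_S^2\sim2C(\log\rho)^2/\rho^2\sim vX^2,\qquad v=8C.$$

Take $n=\lceil\mu_{S\cup T}(s_\lambda)\rceil$. Its saddle point $\rho$ for $S\cup T$ satisfies $0\le s_\lambda-\rho\le1/\Phi_{S\cup T}''(s_\lambda)\ll X^{-2}$. So (18) applies. The integrand in (11) is
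$$\varphi_S(t)e^{i\mu_St}\cdot\varphi_T(t)e^{i\mu_Tt},\qquad\text{with }|\varphi_T|\le1 .$$

By (7) and the doubling case of §4, $\eta_S\to0$ and $\varepsilon_S\to0$. Proposition 10 for $S$ shows that the range $\tau_S/2<|t|\le\pi$ contributes $o(1)$ to (11). On $|t|\le\tau_S/2$, Lemma 5 gives a Gaussian majorant. It also gives $\varphi_S(u/X)e^{i\mu_Su/X}\to e^{-vu^2/2}$ for fixed $u$, because the cubic Taylor remainder in the exponent is $O(\varepsilon_S|u|^3)$. By dominated convergence,
$$\frac{p_{S\cup T}(n)}{\mathcal M_{S\cup T}(n)}\to R(\lambda):=\sqrt{\frac{v+\lambda}{2\pi}}\int_{\mathbb R}\exp\Big(-\frac{vu^2}2+\lambda(e^{-iu}-1+iu)\Big)du.$$

We have $R(0)=1$ and
$$R'(0)=\frac1{2v}+e^{-1/(2v)}-1>0.$$
Fix $\lambda,c>0$, depending only on $C$, with $R(\lambda)>1+2c$.

Starting from $S_0$, add blocks one at a time. Take the $i$-th block so far out that the ratio exceeds $1+2c$ at some $n_i>i$. By stability, if all later blocks are far enough out, the ratio at $n_i$ exceeds $1+c$ for the final set. This set contains $S_0$, so it has the required properties. ∎

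**Proof of (d).** Let $S$ be finite, fix $Q\ge2$, and consider $S\cup T$ as $L\to\infty$. At each $s_\lambda$ we have $\mu_S,\sigma_S\ll1/s_\lambda=o(X)$. By (18), for $X\le n\le QX$ the saddle point lies in $[s_{2Q},s_{1/2}]$. This interval has length $O_Q(1/X)$, and on it $n+\Phi'\ll_QX$ and $\Phi''\asymp_QX^2$. Hence
$$p(n)/\mathcal M(n)\asymp_QX\,\mathbb P(Z=n),\qquad\text{where }\ \mathbb P(Z=k):=p(k)e^{-ks_1}/F(s_1).$$

By (18) and $\mu_S=o(X)$, the variable $Z/X$ converges in law to a Poisson variable of mean 1. So for each $\delta>0$, the $n$ for which $n/X$ is at distance at least $\delta$ from $\mathbb Z$ have total probability $o(1)$. It follows that $p(n)/\mathcal M(n)<1/3$ for all but $o(X)$ integers $n\in[X,QX]$.

Start from $S=\{1\}$ and add such blocks successively, with $Q=2,3,\dots$. By stability we can keep these ratios below $1/2$ for the final set. That set has $w=\infty$, because it contains infinitely many pairs of consecutive integers. ∎

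## 6. Proof of Theorem 4

Put $c_0=\mathfrak a^{\alpha+1}/\alpha$ and $v(s)=(\alpha+1)\mathfrak a^{\alpha+1}s^{-\alpha-2}$. The point $r$ minimizes $ns+c_0s^{-\alpha}$, and direct substitution shows that
$$P(n)=\frac{e^{nr+\Phi_0(r)}}{\sqrt{2\pi v(r)}}.\tag{19}$$

**(a), sufficiency.** We have $\Phi(s)\sim c_0s^{-\alpha}$, and every derivative of $\Phi$ is monotone. By the monotone density theorem [BGT, §1.7.3], this relation may be differentiated any number of times:
$$\Phi^{(j)}(s)\sim(c_0s^{-\alpha})^{(j)}\qquad(s\to0^+).\tag{20}$$
So $\rho\sim r$, $\Phi''(\rho)\sim v(r)$ and $H\ll1$. By (15), $p(n)\sim\mathcal M(n)$.

Since $\rho$ minimizes $ns+\Phi(s)$,
$$n\rho+\Phi(\rho)\le nr+\Phi(r)=nr+\Phi_0(r)+o(1).$$
Since $r$ minimizes $ns+c_0s^{-\alpha}$ and $\rho\sim r$,
$$n\rho+\Phi(\rho)=n\rho+c_0\rho^{-\alpha}-\ell\log r+\ell'+o(1)\ge nr+\Phi_0(r)+o(1).$$
With (19), these give $\mathcal M(n)\sim P(n)$.

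**(a), necessity.** If (2) holds, then $p(n)>0$ for large $n$, so gcd $=1$. Also $F(s)\sim\sum_{n\ge1}P(n)e^{-ns}$ as $s\to0^+$.

We apply Laplace's method. The concave function $f(y)=\mathfrak c\,y^{\alpha/(\alpha+1)}-sy$ has its maximum $c_0s^{-\alpha}$ at $x=(\mathfrak a/s)^{\alpha+1}$. Moreover $f''(x)=-1/v(s)$, with $v(s)\to\infty$ and $x^2/v(s)\asymp s^{-\alpha}$. We have $f(x)-f(y)\gg(y-x)^2/v(s)$ on $[x/2,2x]$, and $f(x)-f(y)\gg x|y-x|/v(s)$ elsewhere. Hence
$$F(s)\sim\mathfrak b\,x^{-\mathfrak h}\sqrt{2\pi v(s)}\,e^{c_0s^{-\alpha}}=e^{\Phi_0(s)}.$$

**(b).** *Step 1: the error term.* By (20), $V(s)\asymp s^{-\alpha}$, so $B(x)\le2V(1/x)\ll x^\alpha$. Then (6) gives
$$V(s)\le B(Q/s)+O\Big(s^{-\alpha}\int_Q^\infty u^\alpha|g'(u)|\,du\Big).$$
Taking $Q$ large shows that $B(x)\gg x^\alpha$. So Corollary 3 applies, and it remains to expand $\mathcal M(n)/P(n)$ and the $C_j(n)$.

*Step 2: the expansion of $\Phi-\Phi_0$ may be differentiated termwise.* Suppose this is known for the $j$-th derivative. Given a large $A$, let $R(s)\ll s^A$ be the remainder of a sufficiently long truncation of the expansion of that derivative. By (20), $R''(s)\ll s^{-A_0}$ with $A_0=\alpha+j+2$, which does not depend on $A$. Taylor's formula with step $s^{(A+A_0)/2}$ gives $R'(s)\ll s^{(A-A_0)/2}$. Since $A$ is arbitrary, the claim follows for $j+1$.

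In particular, $s^{\alpha+j}\Phi^{(j)}(s)$ is an $E$-series with non-zero constant term for each $j\ge1$.

*Step 3: the saddle point.* The set $E$ is a locally finite additive semigroup. So $E$-series are closed under sums, products, composition with a function analytic at the constant term, and substitutions $s\mapsto sy(s)$ where $y$ is an $E$-series with constant term 1.

Put $y=\rho/r$. By Step 2, the saddle-point equation has the form
$$y^{\alpha+1}=1+(ry)^\alpha U(ry)$$
for an $E$-series $U$. Truncate $U$ at any order and iterate from $y=1$. Each iteration reduces the error by a factor $O(r^\alpha)$, down to the truncation error. Hence $y=1+r^\alpha U_1(r)$ for an $E$-series $U_1$.

By (19),
$$\frac{\mathcal M(n)}{P(n)}=\Big(\frac{v(r)}{\Phi''(\rho)}\Big)^{1/2}y^{-\ell}\exp\Big\{\frac{c_0}{r^\alpha}\big(\alpha(y-1)+y^{-\alpha}-1\big)+(\Phi-\Phi_0)(\rho)\Big\}.$$
The function $\alpha(y-1)+y^{-\alpha}-1$ has a double zero at $y=1$. So $\mathcal M(n)/P(n)$ is an $E$-series in $r$ with constant term 1.

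*Step 4: the periodic terms.* In (3) we have $l+\sum m_i=2j+2k$. By Step 2, each term of (3) therefore equals
$$\rho^{\alpha j}\cdot\rho^lW_n^{(l)}(\rho)\cdot(\text{an $E$-series in }\rho).$$
If $w=\infty$, then $W_n=1$ and all coefficients are constant. If $w<\infty$, take $N\ge w$ and insert the Taylor series (17). This gives an expansion in the powers $r^\lambda$, $\lambda\in E$, with periodic coefficients. The function $W_n-1$ contributes $\Theta(n)r^w$ and terms of higher order.

Asymptotic expansions along an arithmetic progression are unique. So $\gamma_\lambda$ does not depend on $J$ and $N$ once these are large. For the same reason, no expansion with constant coefficients exists when $w<\infty$, because $\Theta$ is not constant. ∎
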